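\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Stronger Seiberg-Witten Obstruction to Einstein Metrics on Closed and Finite Volume 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\overline X$ be a closed oriented 4-manifold with a monopole class $\alpha$ of positive square. We prove that if $\overline X$, or the complement of a link of tori in $\overline X$, carries an Einstein metric with cusp-like ends, then $2\chi+3\sigma>\frac{7}{10}\alpha^2$. The previously known constants were $\frac13$ for asymptotically hyperbolic ends, due to Xu, and $\frac23$ for closed manifolds, due to LeBrun. The gain comes from a divergence identity that couples the Seiberg-Witten equations to the second Bianchi identity. Together with the $Pin^-(2)$ monopole invariants, this gives new examples of closed and of noncompact 4-manifolds without such metrics.
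\end{abstract}

\section{Introduction}
A metric $g$ is Einstein if $Ric_g=\lambda g$ for a constant $\lambda$. On a closed oriented 4-manifold, the existence of such a metric forces the Hitchin-Thorpe inequality $2\chi\ge 3|\sigma|$ between the Euler characteristic and the signature \cite{Hitchin}. Seiberg-Witten theory gives finer obstructions. Let $X_1$ be a closed symplectic 4-manifold with $b^+\ge2$ and $c_1^2(X_1)=2\chi(X_1)+3\sigma(X_1)>0$. LeBrun showed that $X_1\# n\CPb$ has no Einstein metric when $n/c_1^2(X_1)$ is at least $\frac23$ \cite{LeBrun96}, and then lowered this threshold to $\frac{25}{57}$ \cite{LeBrun98} and to $\frac13$ \cite{LeBrun01}. The last result follows from the inequality
\begin{equation}\label{LeBrunBound}
2\chi+3\sigma\ge\tfrac23\,\alpha^2
\end{equation}
for monopole classes $\alpha$ on closed Einstein manifolds. As far as we know, the constant $\frac23$ has not been improved since. See \cite{LeBrun26} for a recent survey.

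We treat the closed problem together with a finite volume one. Let $\overline X$ be a closed connected oriented 4-manifold, let $L\subset\overline X$ be a possibly empty union of disjoint smoothly embedded 2-tori of self-intersection 0, and put $X=\overline X-L$. Then $\chi(X)=\chi(\overline X)$ and $\sigma(X)=\sigma(\overline X)$. A tubular neighborhood of $L$ identifies each end of $X$ with $[0,\infty)\times T^3$. A metric on $X$ is asymptotically hyperbolic if on each end it is $C^2$ asymptotic to $dt^2+e^{-2t}g_{T^3}$ with $g_{T^3}$ flat. Einstein metrics of this kind come from hyperbolic manifolds and their partial Dehn fillings \cite{Anderson}, and they satisfy the Hitchin-Thorpe inequality by work of Dai-Wei \cite{DaiWei}. We allow a wider class of ends.

\begin{definition}\label{CuspLike}
A \emph{model end} is a finite volume metric $g_0=dt^2+\gamma_t$ on $[0,\infty)\times T^3$, where each $\gamma_t$ is translation invariant and $|\partial_t\gamma_t|_{\gamma_t}$ and $|\partial_t^2\gamma_t|_{\gamma_t}$ are bounded. A metric $g$ on $X$ is \emph{cusp-like} if on each end there are a model end $g_0$ and a constant $C$ with
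\[
C^{-1}g_0\le g\le Cg_0,\qquad |\nabla^{g_0}g|_{g_0}+|(\nabla^{g_0})^2g|_{g_0}\le C .
\]
\end{definition}

Asymptotically hyperbolic metrics are cusp-like, but a cusp-like metric need not converge to its model. When $L$ is empty, every metric is cusp-like.

The closest earlier result in the noncompact setting is due to Xu \cite{Xu}, who builds on work of Biquard \cite{Biquard} and Di Cerbo \cite{DiCerbo}. Throughout, $X_2$ denotes a connected sum of finitely many manifolds, each of the form $S^1\times Y$ with $Y$ a closed oriented 3-manifold or $S^2\times\Sigma$ with $\Sigma$ a closed oriented surface of positive genus. The empty sum is $S^4$.

\begin{theorem}[Xu]\label{XuTheorem}
Let $X_1$ be closed and symplectic with $b^+(X_1)\ge2$, let $\overline X=X_1\#X_2$, and let $L$ be nonempty. If $4-2\chi(X_2)\ge\frac23c_1^2(X_1)$, then $\overline X-L$ has no asymptotically hyperbolic Einstein metric.
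\end{theorem}

Our main theorem replaces $\frac23$ by $\frac3{10}$, weakens the hypothesis on the ends, and includes the closed case.

\begin{theorem}\label{MainTheorem}
Let $X_1$ be a closed symplectic 4-manifold with $b^+(X_1)\ge2$, let $n\ge0$, and let
\[
\overline X=X_1\#X_2\#n\CPb .
\]
Let $L\subset\overline X$ be any union of disjoint smoothly embedded 2-tori of self-intersection 0. If $L$ is empty, assume that $c_1^2(X_1)>0$. If
\begin{equation}\label{MainHypothesis}
n+4-2\chi(X_2)\ge\tfrac{3}{10}\,c_1^2(X_1),
\end{equation}
then $X=\overline X-L$ has no cusp-like Einstein metric. In particular it has no asymptotically hyperbolic Einstein metric.
\end{theorem}

\begin{remark}
For $L$ empty, the conclusion was known with $\frac13$ in place of $\frac3{10}$, by LeBrun \cite{LeBrun01} and Ishida-Matsuo-Nakamura \cite[\S5]{IMN}. So Theorem \ref{MainTheorem} is new for closed manifolds as well. It follows from Theorem \ref{SWEstimate}, which raises the constant in \eqref{LeBrunBound} to $\frac7{10}$. We do not claim that this constant is optimal.
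\end{remark}

For examples of signature 0, let $X_1$ be a symplectic manifold homeomorphic to $\#^{2k+1}(S^2\times S^2)$. These exist for $k\ge5$ by Baykur-Hamada \cite{BaykurHamada}, and $c_1^2(X_1)=8k+8$. Let $\overline X=X_1\#(S^2\times\Sigma)$, where $\Sigma$ has genus $p$. The strict Hitchin-Thorpe inequality holds for $p\le k+1$. Theorem \ref{XuTheorem} applies to link complements in $\overline X$ for $p\ge(4k+7)/6$, while Theorem \ref{MainTheorem} applies for
\[
p\ge(3k+8)/10 .
\]
For closed simply connected examples, let $X_1$ be a minimal simply connected surface of general type with $b^+\ge2$. Then $X_1\#n\CPb$ has no Einstein metric once $n\ge\frac3{10}c_1^2(X_1)$. A smooth surface of degree 7 in $\mathbb{CP}^3$ has $c_1^2=63$, so its blow-ups at 19 and at 20 points have no Einstein metric. The obstruction of \cite{LeBrun01} starts at 21 points.

We now outline the proof. The curvature estimate behind \eqref{LeBrunBound} holds for every metric, and it does not use the equation $\delta W^+=0$ satisfied by Einstein metrics. Its borderline case is an almost-K\"ahler metric, and LeBrun noted, using a theorem of Armstrong, that an Einstein metric in that case must be K\"ahler \cite[\S2]{LeBrun01}. For almost-K\"ahler metrics, he later derived from $\delta W^+=0$ an integral formula in which the term linear in $W^+$ is balanced by quadratic terms \cite{LeBrun15}. That formula is the model for our argument. In Section \ref{Identities} we prove a version of it for the almost complex structure defined by an arbitrary Seiberg-Witten monopole. This version has error terms, and the $L^2$ norm of $W^+$ does not control them. In Section \ref{Apriori} we cut the identity off where $W^+$ is large, and absorb all the errors using the Bochner formula for $W^+$ and the terms that are discarded in \cite{LeBrun01}. The outcome is a pointwise inequality modulo a divergence.

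To handle the ends we approximate $g$ by metrics on $\overline X$, as in \cite{Biquard,DiCerbo,Xu}. We choose approximations whose curvature is small in $L^2$ on the added pieces (Section \ref{MetricApprox}). Because our inequality is pointwise, it can be integrated directly on $\overline X$ (Section \ref{SeibergWitten}), and no monopole on $X$ has to be constructed. Section \ref{Pin2} supplies the monopoles needed for Theorem \ref{MainTheorem}.

\section{Approximating Metrics}\label{MetricApprox}
Let $g$ be a cusp-like metric on $X$, with $L$ nonempty. Extend $t$ to a smooth function on $X$ which is negative off the ends, and let $K_j=\{t\le j\}$. By Definition \ref{CuspLike}, $g$ is complete, has finite volume and bounded curvature, and $|\nabla t|$ and $|\Delta t|$ are bounded. In this paper $\Delta$ is the trace of $\nabla^2$, so it is nonpositive. We write $s$ for the scalar curvature and $W=W^+$ for the self-dual Weyl curvature.

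\begin{proposition}\label{Closing}
There are metrics $g_j$ on $\overline X$, for $j\ge1$, such that $g_j=g$ on $K_j$, the scalar curvatures $s_{g_j}$ are bounded below independently of $j$, and
\[
\lim_{j\to\infty}\int_{\overline X-K_j}\bigl(1+|Rm_{g_j}|^2\bigr)\,dvol_{g_j}=0 .
\]
\end{proposition}

\begin{proof}
We close each end in three steps. Let $v_j=Vol(T^3,\gamma_j)$. The model end has finite volume and $\partial_t\log Vol(T^3,\gamma_t)$ is bounded, so $v_j\to0$.

First, take linear coordinates on $T^3$ that are orthonormal for $\gamma_j$. On $[j,j+1]\times T^3$ the components of $g$ are positive definite and bounded in $C^2$, uniformly in $j$. Using a fixed cutoff function of $t-j$, interpolate there from $g$ to $dt^2+\gamma_j$. This piece has uniformly bounded curvature and volume $O(v_j)$.

Second, write $T^3=\mathbb R^3/\Lambda$, and let $\mu\in\Lambda$ be the meridian of the corresponding component of $L$. Split $\gamma_j=\gamma'+\gamma''$ according to $\mathbb R^3=\mathbb R\mu\oplus\mu^\perp$. For $T>j+2$, put the metric
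\[
dt^2+\gamma'+e^{-2f(t)}\gamma''
\]
on $[j+1,T+1]\times T^3$. Here $f=0$ near $j+1$, $f'=1$ on $[j+2,T]$, $f$ is constant near $T+1$, $0\le f'\le1$ and $|f''|\le2$. This piece also has bounded curvature and volume $O(v_j)$, uniformly in $j$ and $T$.

Third, note that $T^3=(S^1\times\mu^\perp)/\mathbb Z^2$, where $S^1=\mathbb R\mu/\mathbb Z\mu$ and $\mathbb Z^2=\Lambda/\mathbb Z\mu$ acts by rotations of $S^1$ and by a lattice of translations of $\mu^\perp$. Choose a rotationally symmetric disc $D$ of nonnegative curvature which is a cylinder over $(S^1,\gamma')$ near its boundary. Attach
\[
(D\times\mu^\perp)/\mathbb Z^2\cong D^2\times T^2
\]
with the product metric, where $\mu^\perp$ carries $e^{-2f(T+1)}\gamma''$. This piece has $s\ge0$. For fixed $j$, its curvature does not depend on $T$ and its volume tends to 0 as $T\to\infty$. So we can choose $T$ such that the integral of $1+|Rm|^2$ over it is at most $1/j$.

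The result of attaching $D^2\times T^2$ depends only on the class of $\partial D^2$ in $H_1(T^3)$ \cite[\S8.3]{GompfStipsicz}. Hence the closed manifold we have built is $\overline X$.
\end{proof}

The next formula is due to Dai-Wei \cite{DaiWei} in the asymptotically hyperbolic case.

\begin{corollary}\label{GaussBonnet}
If $g$ is a cusp-like Einstein metric on $X$, then
\[
2\chi(X)+3\sigma(X)=\frac1{4\pi^2}\int_X\Bigl(\frac{s^2}{24}+2|W|^2\Bigr)dvol_g .
\]
If $L$ is nonempty, then $s<0$, and so $2\chi(X)+3\sigma(X)>0$.
\end{corollary}

\begin{proof}
For any metric on $\overline X$, the number $4\pi^2(2\chi+3\sigma)$ is the integral of $s^2/24+2|W|^2-\frac12|Ric_0|^2$, where $Ric_0$ is the trace-free Ricci tensor. Apply this to $g$ if $L$ is empty. Otherwise apply it to $g_j$ and let $j\to\infty$. A complete noncompact manifold with $Ric\ge0$ has infinite volume \cite{Yau}, which gives the last claim.
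\end{proof}

\section{Divergence Identities for Monopoles}\label{Identities}
We normalize the Seiberg-Witten equations $D_A\phi=0$, $F_A^+=iq(\phi)$ as in \cite[\S2]{LeBrun01}. With $u=|\phi|^2$ and $\nabla=\nabla_A$, every solution satisfies
\begin{equation}\label{Weitzenbock}
\Delta\phi=\tfrac14(s+u)\phi,\qquad\text{and hence}\qquad \Delta u=2|\nabla\phi|^2+\tfrac12u(s+u).
\end{equation}
On a closed manifold it also satisfies
\begin{equation}\label{ChernBound}
\int u^2\ge32\pi^2(c_1^+)^2 ,
\end{equation}
where $c_1^+$ is the self-dual part of the harmonic representative of $c_1$ of the $spin^c$ structure.

This section and the next are local. In both, $(M,g)$ is an oriented 4-manifold with $Ric=-3g$, so that $s=-12$, and $(A,\phi)$ is a smooth solution on $M$. We identify vectors with 1-forms.

\subsection{Self-dual forms}
A self-dual form $\eta$ defines a skew endomorphism $I_\eta$ of $TM$. We fix the inner product and the cross product on $\Lambda^+$ by
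\[
I_\eta I_\psi=-\ip\eta\psi+I_{\eta\times\psi}.
\]
Let $e_1,e_2,e_3$ be an orthonormal basis of $\Lambda^+$ with $e_1\times e_2=e_3$, and put $I_j=I_{e_j}$. Indices $i,j,k,l$ denote components in this basis. Thus $W$ is a symmetric trace-free matrix with $|W|^2=\sum W_{ij}^2$, and $(\nabla\psi)_j$ and $(\nabla W)_{ij}$ are vectors. Define $\D\psi=\sum_jI_j(\nabla\psi)_j$, a constant multiple of the codifferential of $\psi$. For an Einstein metric the second Bianchi identity gives $\delta W=0$, that is,
\begin{equation}\label{Bianchi}
\sum_jI_j(\nabla W)_{ij}=0\qquad(i=1,2,3).
\end{equation}
The self-dual part of the curvature of $\Lambda^+$ is $W+s/12=W-1$. So for an orthonormal basis $E_a$ of $TM$, the Ricci identity reads
\begin{equation}\label{Ricci}
\sum_{a,b}\ip{I_jE_b}{E_a}\nabla^2_{a,b}\psi=2\,\bigl((W-1)e_j\bigr)\times\psi .
\end{equation}
We will use the Weitzenb\"ock formula for $\Lambda^+$ in the following form.

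\begin{lemma}\label{FormLemma}
For sections $\eta,\psi$ of $\Lambda^+$,
\[
\dv(I_\eta\D\psi)=-\ip{\D\eta}{\D\psi}-\ip{\eta}{\Delta\psi+2W\psi+4\psi}.
\]
\end{lemma}

\begin{proof}
Extend the $e_k$ so that they are parallel at the point in question. Differentiating $\eta$ gives the first term. Since $I_kI_j=-\delta_{kj}+\sum_l\epsilon_{kjl}I_l$, equation \eqref{Ricci} with $R=W-1$ gives
\[
\dv(I_k\D\psi)=-(\Delta\psi)_k+2\sum_{j,l}\epsilon_{kjl}(Re_l\times\psi)_j=\bigl(-\Delta\psi+2(\operatorname{tr}R-R)\psi\bigr)_k .
\]
Finally, $\operatorname{tr}R-R=-2-W$.
\end{proof}

\subsection{The almost complex structure of a monopole}
Clifford multiplication gives parallel skew-Hermitian endomorphisms $c_\eta$ of the positive spinor bundle, normalized by $(I_\eta E)\cdot\phi=-E\cdot c_\eta\phi$ for all vectors $E$. They obey the same multiplication rule as the $I_\eta$. On the set where $\phi\neq0$, there is a unique unit section $e$ of $\Lambda^+$ with $c_e\phi=i\phi$. For the rest of this section we work on that set, and at each point we choose the basis with $e_1=e$.

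Write $\nabla e=\alpha_2e_2+\alpha_3e_3$, and define the vectors
\[
\theta=I_2\alpha_3-I_3\alpha_2,\qquad \nu=I_2\alpha_3+I_3\alpha_2,\qquad y=\nabla\log u,\qquad \zeta=\theta+2y .
\]
Then
\begin{equation}\label{Alphas}
\alpha_2=\tfrac12I_3(\theta-\nu),\quad \alpha_3=-\tfrac12I_2(\theta+\nu),\quad \D e=I_1\theta,\quad |\nabla e|^2=\tfrac12\bigl(|\theta|^2+|\nu|^2\bigr).
\end{equation}
In particular $\theta=-I_e\D e$ and $\zeta$ do not depend on the choice of $e_2,e_3$. Geometrically, $\theta$ is the Lee form of $I_e$, and $\nu$ encodes its Nijenhuis tensor.

\begin{lemma}\label{SpinorLemma}
We have
\begin{align}
2\dv y&=u-12+2\ip\theta y+\tfrac32|\theta|^2+\tfrac12|\nu|^2,\label{Divy}\\
\Delta e&=-|\nabla e|^2e_1+\tfrac12\ip\zeta{I_3\nu}e_2+\tfrac12\ip\zeta{I_2\nu}e_3 .\label{Laplacee}
\end{align}
\end{lemma}

\begin{proof}
Put $c_k=c_{e_k}$ for the duration of this proof. The spinors $\phi,c_1\phi,c_2\phi,c_3\phi$ form a real orthogonal basis, so
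\[
\nabla\phi=\tfrac12(y+p_1c_1+p_2c_2+p_3c_3)\phi
\]
for real 1-forms $p_k$. We have $(c_1-i)c_k\phi=[c_1,c_k]\phi$. So differentiating $(c_e-i)\phi=0$ gives $p_2=-\alpha_3$ and $p_3=\alpha_2$. The Dirac equation says that $y=\sum_kI_kp_k=I_1p_1-\theta$, so $p_1=-I_1(y+\theta)$. Therefore
\begin{equation}\label{GradPhi}
|\nabla\phi|^2=\tfrac u4\bigl(|y|^2+|y+\theta|^2+\tfrac12|\theta|^2+\tfrac12|\nu|^2\bigr).
\end{equation}
Substituting this and $\Delta u=u(\dv y+|y|^2)$ in \eqref{Weitzenbock} gives \eqref{Divy}.

Next apply $\Delta$ to $(c_e-i)\phi=0$. Since $\Delta\phi$ is a multiple of $\phi$, we get $c_{\Delta e}\phi=-2\sum_ac_{\nabla_ae}\nabla_a\phi$. The coefficients of $c_2\phi$ and $c_3\phi$ give
\[
(\Delta e)_2=-\ip{\alpha_2}y-\ip{\alpha_3}{p_1},\qquad(\Delta e)_3=-\ip{\alpha_3}y+\ip{\alpha_2}{p_1}.
\]
By \eqref{Alphas}, these are
\begin{align*}
(\Delta e)_2&=-\tfrac12\ip{I_3(\theta-\nu)}y+\tfrac12\ip{I_3(\theta+\nu)}{y+\theta}=\tfrac12\ip{I_3\nu}\zeta,\\
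(\Delta e)_3&=\tfrac12\ip{I_2(\theta+\nu)}y-\tfrac12\ip{I_2(\theta-\nu)}{y+\theta}=\tfrac12\ip{I_2\nu}\zeta .
\end{align*}
The $e_1$ component follows from $|e|=1$.
\end{proof}

\subsection{The three identities}
In the same basis, write
\[
W=\begin{pmatrix}w&v_2&v_3\\ v_2&-\frac w2+z_1&z_2\\ v_3&z_2&-\frac w2-z_1\end{pmatrix},\qquad x=\sqrt{\tfrac23}\,|W| ,
\]
and define endomorphisms of $TM$ by
\[
B=v_2I_3+v_3I_2,\qquad B'=v_2I_3-v_3I_2,\qquad Z=z_1+z_2I_1 .
\]
Both $B$ and $B'$ are skew and multiply lengths by $|v|=(v_2^2+v_3^2)^{1/2}$, while $Z$ multiplies lengths by $|z|=(z_1^2+z_2^2)^{1/2}$. Also
\begin{equation}\label{xsquared}
x^2=w^2+\tfrac43\bigl(|v|^2+|z|^2\bigr).
\end{equation}
Define the vector fields
\[
V=\sum_{i,j}W_{ij}\,I_j(e\times\nabla e)_i,\qquad U=\tfrac13\bigl(V-I_{We}\D e\bigr).
\]
They do not depend on the basis. Using \eqref{Alphas} and $e\times\nabla e=\frac12I_2(\theta+\nu)\,e_2+\frac12I_3(\theta-\nu)\,e_3$, we find
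\[
V=\tfrac12(w+B')\theta+\tfrac12B\nu-Z\nu,\qquad -I_{We}\D e=(w+B')\theta,
\]
so that
\begin{equation}\label{Uformula}
U=\tfrac12(w+B')\theta+\tfrac16B\nu-\tfrac13Z\nu .
\end{equation}
For a vector field $N$, put $\dv_uN=u^{-2}\dv(u^2N)=\dv N+\ip{\zeta-\theta}N$.

\begin{proposition}\label{ThreeIdentities}
Where $\phi\ne0$,
\begin{align}
\dv_u\zeta&=u-8+2w+|\theta|^2+|\zeta|^2,\label{Id1}\\
\dv_u\theta&=4+2w+\ip\theta\zeta-\tfrac12|\theta|^2-\tfrac12|\nu|^2,\label{Id2}\\
\dv_uU&=2w+x^2+\tfrac12\ip{\zeta-2\theta}{(w+B')\theta}+\tfrac13\ip{\zeta-2\theta}{B\nu}-\tfrac13\ip\zeta{Z\nu}.\label{Id3}
\end{align}
\end{proposition}

\begin{proof}
Lemma \ref{FormLemma} with $\eta=\psi=e$ gives $\dv\theta=4+2w+\frac12|\theta|^2-\frac12|\nu|^2$, which is \eqref{Id2}. Adding \eqref{Divy} gives $\dv\zeta=u-8+2w+|\theta|^2+\ip\theta\zeta$, which is \eqref{Id1}.

In $\dv V$, the terms containing $\nabla W$ cancel by \eqref{Bianchi}. By \eqref{Ricci},
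\[
\sum_{a,b}\ip{I_jE_b}{E_a}\nabla_a(e\times\nabla_be)=2\ip{I_j\alpha_3}{\alpha_2}\,e_1+2\bigl((W-1)e_j\bigr)^\perp,
\]
where $\perp$ denotes the projection to the span of $e_2,e_3$. Hence
\[
\dv V=2\ip{I_{We}\alpha_3}{\alpha_2}+2\bigl(|W|^2-|We|^2+w\bigr).
\]
Since $I_3I_{We}I_2=-(w+B)$, the first term is $-\frac12\ip{(w+B)(\theta+\nu)}{\theta-\nu}$. Thus
\begin{equation}\label{DivV}
\dv V=\tfrac w2\bigl(|\nu|^2-|\theta|^2\bigr)-\ip\theta{B\nu}+2|W|^2-2|We|^2+2w .
\end{equation}

Next, \eqref{Bianchi} and \eqref{Alphas} give
\[
\D(We)=\sum_jI_j(W_{j2}\alpha_2+W_{j3}\alpha_3)=I_1\bigl(\tfrac12B'\theta-\tfrac12B\nu-\tfrac w2\theta-Z\nu\bigr),
\]
and \eqref{Laplacee} gives $\ip{We}{\Delta e}=-\frac w2(|\theta|^2+|\nu|^2)+\frac12\ip\zeta{B\nu}$. So Lemma \ref{FormLemma} with $\eta=We$ and $\psi=e$ yields
\begin{equation}\label{DivSecond}
-\dv(I_{We}\D e)=-w|\theta|^2-\tfrac w2|\nu|^2+\tfrac12\ip{\zeta-\theta}{B\nu}-\ip\theta{Z\nu}+2|We|^2+4w .
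\end{equation}
When we add \eqref{DivV} and \eqref{DivSecond}, the terms $w|\nu|^2$ cancel, leaving
\[
\dv U=2w+x^2-\tfrac12w|\theta|^2+\tfrac16\ip{\zeta-3\theta}{B\nu}-\tfrac13\ip\theta{Z\nu}.
\]
Now add $\ip{\zeta-\theta}U$, using \eqref{Uformula} and $\ip\theta{B'\theta}=0$. The result is \eqref{Id3}.
\end{proof}

\begin{remark}
Identity \eqref{Id1} is a pointwise form of LeBrun's argument in \cite{LeBrun01}, with the discarded terms $|\theta|^2+|\zeta|^2$ retained. Equality in \eqref{LeBrunBound} would require $\theta=\zeta=0$ and $-w=x=\frac12$. The right side of \eqref{Id3} would then be $-\frac34$ everywhere, which is impossible on a closed manifold. The next section makes this quantitative.
\end{remark}

\section{A Priori Estimates on Einstein Manifolds}\label{Apriori}
We keep the setting of Section \ref{Identities}. Define
\[
r=1+\frac{x^2}6,\qquad h=\frac2{5r},\qquad b=\frac25-h,\qquad F=\frac47\int_0^x\tau^3\Bigl(1+\frac{\tau^2}6\Bigr)^{-11/6}d\tau .
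\]
These are smooth functions of $x^2$, and hence smooth on $M$. Note that $x^2=6b/h$. Where $\phi\neq0$, put
\[
\mathcal V=-\zeta+b\,\theta+h\,U,\qquad\mathcal Y=\tfrac29u^2\,\mathcal V .
\]
The vector field $\mathcal Y$ is linear in $\nabla\phi$, with coefficients that are smooth for $\phi\ne0$ and homogeneous of degree 3 in $\phi$. It therefore extends to a $C^1$ vector field on $M$, and $\mathcal Y$ and $\dv\mathcal Y$ vanish at the zeros of $\phi$. Since $b$ and $hx$ are bounded, \eqref{GradPhi} and \eqref{Uformula} give
\begin{equation}\label{YBound}
|\mathcal Y|\le Cu^{3/2}|\nabla\phi|
\end{equation}
for a universal constant $C$. The goal of this section is the following inequality.

\begin{proposition}\label{Pointwise}
At every point of $M$ where $u\le12.1$,
\[
u^2+\dv\mathcal Y-\Delta F\le\frac{80}7\Bigl(\frac{s^2}{24}+2|W|^2\Bigr)-\frac2{(6+x^2)^2}.
\]
\end{proposition}

Put $\xi=\nabla b=-\nabla h$ and
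\[
P_0=h(\zeta-2\theta)-\xi,\qquad P_1=h(\zeta-2\theta)-\tfrac12\xi,\qquad P_2=h\zeta-\xi .
\]
By Proposition \ref{ThreeIdentities}, \eqref{Uformula} and $\ip\theta{B'\theta}=0$,
\begin{equation}\label{DivCalV}
\dv_u\mathcal V=8-u-\tfrac65w+4b+hx^2+\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal E={}&-\bigl(1+\tfrac b2\bigr)|\theta|^2-|\zeta|^2-\tfrac b2|\nu|^2+b\ip\theta\zeta+\ip\xi\theta\\
&+\tfrac12w\ip{P_0}\theta+\tfrac12\ip{P_2}{B'\theta}+\tfrac13\ip{P_1}{B\nu}-\tfrac13\ip{P_2}{Z\nu}.
\end{align*}
We first bound $\mathcal E$ in terms of $\nabla x$, then absorb $\nabla x$ into $\Delta F$, and finally compare the terms that contain no derivatives.

\begin{lemma}\label{ErrorLemma}
Where $\phi\neq0$ and $x>0$, we have $\mathcal E\le\frac{4}{63}\,x^2r^{-3}|\nabla x|^2$.
\end{lemma}

\begin{proof}
By \eqref{xsquared}, $\frac1{18}(|v|^2+|z|^2)=\frac1{24}(x^2-w^2)$. So the Cauchy-Schwarz and arithmetic-geometric mean inequalities give
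\begin{align*}
\tfrac12|w||P_0||\theta|&\le\tfrac32b|\theta|^2+\frac{w^2}{24b}|P_0|^2,\\
\tfrac12|v||P_2||\theta|&\le\tfrac98b|\theta|^2+\frac{x^2-w^2}{24b}|P_2|^2,\\
\tfrac13\bigl(|v||P_1|+|z||P_2|\bigr)|\nu|&\le\tfrac12b|\nu|^2+\frac{x^2-w^2}{24b}\bigl(|P_1|^2+|P_2|^2\bigr).
\end{align*}
Since $x^2/(24b)=1/(4h)$, it follows that
\[
\mathcal E\le-\Bigl[\bigl(1-\tfrac{17}8b\bigr)|\theta|^2-b\ip\theta\zeta+|\zeta|^2\Bigr]+\ip\xi\theta+\frac1{4h}\max\bigl\{|P_0|^2,\ |P_1|^2+2|P_2|^2\bigr\}.
\]
Because $\frac52(h+b)=1$, the expression in square brackets equals
\[
\tfrac52h\bigl(|\theta|^2+|\zeta|^2\bigr)+\tfrac52b\bigl(\tfrac3{20}|\theta|^2-\tfrac25\ip\theta\zeta+|\zeta|^2\bigr),
\]
and the second summand is nonnegative. Put $p=h\theta$ and $q=h\zeta$, and expand the $P_i$. We find that $h\mathcal E$ is at most the larger of
\begin{align*}
&-\tfrac32|p|^2-\ip pq-\tfrac94|q|^2+\ip\xi{2p-\tfrac12q}+\tfrac14|\xi|^2,\\
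&-\tfrac32|p|^2-\ip pq-\tfrac74|q|^2+\ip\xi{\tfrac32p-\tfrac54q}+\tfrac9{16}|\xi|^2 .
\end{align*}
If $a_1>0$ and $4a_1a_2>1$, then
\[
\max_{p,q}\Bigl(-a_1|p|^2-\ip pq-a_2|q|^2+\ip\xi{l_1p+l_2q}\Bigr)=\frac{a_2l_1^2-l_1l_2+a_1l_2^2}{4a_1a_2-1}\,|\xi|^2 .
\]
So the two expressions are at most $(\frac{83}{100}+\frac14)|\xi|^2=\frac{27}{25}|\xi|^2$ and $(\frac{261}{304}+\frac9{16})|\xi|^2=\frac{27}{19}|\xi|^2$. Both constants are less than $\frac{10}7$. Finally, $\xi=\frac2{15}xr^{-2}\nabla x$, so $|\xi|^2/h=\frac2{45}x^2r^{-3}|\nabla x|^2$.
\end{proof}

\begin{lemma}\label{WeylLemma}
Where $x>0$,
\[
\Delta F\ge\frac{44}{21}\,x^2r^{-3}|\nabla x|^2-G,\qquad\text{where}\quad G=\frac{36\,x^4(x+2)(x+12)}{7\,(6+x^2)^2}.
\]
\end{lemma}

\begin{proof}
We use two known facts about oriented Einstein 4-manifolds. They are the Bochner formula of Derdzi\'nski \cite{Derdzinski} and the refined Kato inequality of Gursky-LeBrun \cite{GurskyLeBrun}, which holds where $W\ne0$:
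\[
\tfrac12\Delta|W|^2=|\nabla W|^2+\tfrac s2|W|^2-18\det W,\qquad|\nabla W|^2\ge\tfrac53\bigl|\nabla|W|\bigr|^2 .
\]
Since $W$ is trace-free, $18\det W\le\sqrt6|W|^3=3x|W|^2$. Hence
\[
\Delta x\ge\frac2{3x}|\nabla x|^2-3x(x+2).
\]
As a function of $x$, $F$ satisfies $F'=\frac47x^3r^{-11/6}\ge0$ and $F''+\frac2{3x}F'=\frac{44}{21}x^2r^{-17/6}$. Therefore
\[
\Delta F\ge\tfrac{44}{21}x^2r^{-17/6}|\nabla x|^2-\tfrac{12}7x^4(x+2)\,r^{-11/6}.
\]
We have $r^{-17/6}\ge r^{-3}$. We also have $r^{1/6}\le1+\frac x{12}$, because
\[
\bigl(1+\tfrac x{12}\bigr)^6-r\ge x\bigl(\tfrac12-\tfrac1{16}x+\tfrac5{432}x^2\bigr)\ge0 .
\]
The lemma follows.
\end{proof}

\begin{lemma}\label{PolyLemma}
Let $x\ge0$, $0\le u\le12.1$ and $m=\frac65x+\frac{4x^2}{6+x^2}$. Then
\[
u^2+\tfrac29u^2(8-u+m)+G\le\frac{480+240x^2}7-\frac2{(6+x^2)^2}.
\]
\end{lemma}

\begin{proof}
By completing a square in $u-9$,
\begin{align*}
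u^2+\tfrac29u^2(8-u+m)&=81+18(m-1)+\tfrac29(m-1)(u+9)(u-9)-\tfrac19(2u+9)(u-9)^2\\
&\le81+18(m-1)+\frac{(u+9)^2}{9(2u+9)}(m-1)^2 .
\end{align*}
The last fraction is at most $\frac32$, since $2u^2-18u-81\le0$ for $0\le u\le12.1$. So the left side is at most $\frac{129}2+15m+\frac32m^2$. It remains to show that
\[
Q=(6+x^2)^2\Bigl(480+240x^2-7\bigl(\tfrac{129}2+15m+\tfrac32m^2+G\bigr)\Bigr)
\]
is at least 14. Using $5(6+x^2)m=36x+20x^2+6x^3$ we expand $Q$, with all decimals exact:
\begin{align*}
Q={}&1026-4536x+5917.68x^2-2116.8x^3+1275.06x^4-730.8x^5+188.88x^6\\
={}&18+0.93x^2+7(12-27x+4x^2)^2+7x^2(4.5-9.6x+3x^2)^2\\
&+x^4(328.94-327.6x+125.88x^2).
\end{align*}
The last quadratic has negative discriminant, so $Q\ge18$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pointwise}]
We claim that
\begin{equation}\label{Combined}
\dv\mathcal Y-\Delta F\le\tfrac29u^2(8-u+m)+G .
\end{equation}
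Suppose first that $\phi\ne0$ and $x>0$. Since $|w|\le x$, we have $-\frac65w+4b+hx^2\le m$. Since $\frac29u^2\le33$ and $33\cdot\frac4{63}=\frac{44}{21}$, Lemmas \ref{ErrorLemma} and \ref{WeylLemma} give $\frac29u^2\mathcal E-\Delta F\le G$. So \eqref{Combined} follows from \eqref{DivCalV}.

At a zero of $W$ we have $b=0$, $\xi=0$ and $\Delta F=0$, because $F=O(|W|^4)$. If $\phi\neq0$ there, then $\mathcal E=-|\theta|^2-|\zeta|^2\le0$, and \eqref{Combined} follows in the same way. At a zero of $\phi$, \eqref{Combined} says only that $-\Delta F\le G$, which we know at all points.

Now apply Lemma \ref{PolyLemma}, and note that $s^2/24+2|W|^2=6+3x^2$.
\end{proof}

\section{The Seiberg-Witten Equations and Cusp-like Einstein Metrics}\label{SeibergWitten}
Recall that $\alpha\in H^2(\overline X;\mathbb R)$ is a monopole class if it is $c_1$ of a $spin^c$ structure whose Seiberg-Witten equations have a solution for every metric. To cover the $Pin^-(2)$ case at the same time, we use a weaker notion.

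\begin{definition}
A real number $\beta$ is a \emph{monopole bound} for $\overline X$ if there is a finite cover $\pi:\widetilde X\to\overline X$, of some degree $d\ge1$, with the following property. For every metric $\overline g$ on $\overline X$, the Seiberg-Witten equations for $\pi^*\overline g$ have a solution in some $spin^c$ structure with $(c_1^+)^2\ge d\beta$.
\end{definition}

If $\alpha$ is a monopole class, then $\alpha^2$ is a monopole bound with $d=1$, because $(\alpha^+)^2\ge\alpha^2$.

\begin{theorem}\label{SWEstimate}
Let $\beta>0$ be a monopole bound for a closed connected oriented 4-manifold $\overline X$. Let $L\subset\overline X$ be a possibly empty union of disjoint smoothly embedded 2-tori of self-intersection 0. If $X=\overline X-L$ has a cusp-like Einstein metric, then
\[
2\chi(X)+3\sigma(X)>\tfrac7{10}\,\beta .
\]
\end{theorem}

\begin{proof}
Let $g$ be the Einstein metric. Functions, metrics and subsets of $\overline X$ are pulled back to $\widetilde X$ without change of notation.

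Suppose first that $L$ is empty, and take a solution with $(c_1^+)^2\ge d\beta$. By \eqref{ChernBound}, $u$ is not identically zero. The maximum principle applied to \eqref{Weitzenbock} then gives $s<0$ and $u\le-s$. Rescale so that $s=-12$, and integrate Proposition \ref{Pointwise} over $\widetilde X$. With \eqref{ChernBound} and Corollary \ref{GaussBonnet}, this gives
\[
32\pi^2d\beta\le\int_{\widetilde X}u^2<\tfrac{80}7\cdot4\pi^2d\,(2\chi+3\sigma)(X),
\]
which is the claim.

Now let $L$ be nonempty. By Corollary \ref{GaussBonnet} we may rescale so that $Ric=-3g$. Let $g_j$ be the metrics of Proposition \ref{Closing}. Choose solutions $(A_j,\phi_j)$ on $(\widetilde X,g_j)$ with $(c_1^+)^2\ge d\beta$, and put $u_j=|\phi_j|^2$. The volumes of the $g_j$ are bounded above and their scalar curvatures are bounded below. So applying the maximum principle to \eqref{Weitzenbock}, and then integrating it, gives
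\begin{equation}\label{Uniform}
u_j\le C_1,\qquad\|\nabla\phi_j\|_{L^2(g_j)}\le C_1,
\end{equation}
with $C_1$ independent of $j$.

We improve the first bound away from the added pieces. On $K_j$, equation \eqref{Weitzenbock} gives
\[
\Delta u_j\ge\tfrac12u_j(u_j-12)\ge6(u_j-12).
\]
Since $|\nabla t|$ and $|\Delta t|$ are bounded, there is an $\varepsilon>0$ with $\Delta e^{\varepsilon t}\le6e^{\varepsilon t}$ on $X$. The function $f_j=u_j-12-C_1e^{\varepsilon(t-j)}$ satisfies $\Delta f_j\ge6f_j$ on $K_j$ and is negative on $\partial K_j$. Hence $f_j\le0$ on $K_j$. So there is an integer $J\ge1$, independent of $j$, such that $u_j\le12.1$ on $K_{j-J}$.

For large $j$, let $\rho_j$ be a fixed cutoff function of $t-j$, with values in $[0,1]$, equal to 1 on $K_{j-J-1}$ and supported in $K_{j-J}$. Then $|\nabla\rho_j|$ and $|\Delta\rho_j|$ are bounded independently of $j$. The $g_j$-volume of $\widetilde X-K_{j-J-1}$ tends to 0, so \eqref{ChernBound} and \eqref{Uniform} give
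\[
32\pi^2d\beta\le\int\rho_ju_j^2+o(1).
\]
Multiply the inequality of Proposition \ref{Pointwise} by $\rho_j$ and integrate by parts. Using Corollary \ref{GaussBonnet}, we get
\[
\int\rho_ju_j^2\le\tfrac{80}7\cdot4\pi^2d\,(2\chi+3\sigma)(X)-\int_{K_0}\frac2{(6+x^2)^2}+\int\ip{\nabla\rho_j}{\mathcal Y_j}+\int F\Delta\rho_j ,
\]
where $\mathcal Y_j$ is the vector field $\mathcal Y$ of $(A_j,\phi_j)$. The last two integrals are taken over sets whose volume tends to 0. The field $\mathcal Y_j$ is bounded in $L^2$ on these sets by \eqref{YBound} and \eqref{Uniform}, and $F$ is bounded because $g$ has bounded curvature. So both integrals tend to 0. The integral over $K_0$ is positive and independent of $j$. Letting $j\to\infty$ proves the theorem.
\end{proof}

\section{$Pin^-(2)$ Monopoles}\label{Pin2}
To prove Theorem \ref{MainTheorem} it remains to find a monopole bound. When $X_2$ has a summand $S^2\times\Sigma$, the Seiberg-Witten invariants of $\overline X$ vanish. Following \cite{IMN,Xu}, we use Nakamura's $Pin^-(2)$ monopole equations \cite{Nakamura13,Nakamura15} instead.

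These equations are attached to a double cover $\pi:\widetilde X\to\overline X$, with associated local system $\ell$, and to a $spin^{c-}$ structure, which has a characteristic class $\omega\in H^2(\overline X;\ell)$. If $\omega$ is a $Pin^-(2)$ basic class, the equations have a solution for every metric on $\overline X$. Each solution lifts to a solution of the ordinary Seiberg-Witten equations on $\widetilde X$, for the pulled back metric and a $spin^c$ structure with $c_1=\pi^*\omega$ \cite[\S2]{Nakamura15}. We need the following consequence of Nakamura's gluing formula, proved in \cite[\S3.1]{IMN}.

\begin{theorem}[Ishida-Matsuo-Nakamura]\label{Pin2Gluing}
Let $X_1$ be a closed connected oriented 4-manifold with $b^+\ge2$. Suppose that it has a $spin^c$ structure with $c_1^2=(2\chi+3\sigma)(X_1)$ and odd Seiberg-Witten invariant. Let $N$ be a closed connected oriented 4-manifold with $b^+(N)=0$, and let $X_2$ be as in the introduction, with at least one summand. Then $X_1\#N\#X_2$ has a double cover such that, for each metric, some $Pin^-(2)$ basic class $\omega$ satisfies $(\omega^+)^2\ge(2\chi+3\sigma)(X_1)$.
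\end{theorem}

\begin{proposition}\label{BoundExists}
For $\overline X$ as in Theorem \ref{MainTheorem}, the number $c_1^2(X_1)$ is a monopole bound.
\end{proposition}

\begin{proof}
By Taubes \cite{Taubes}, the canonical $spin^c$ structure of $X_1$ has Seiberg-Witten invariant $\pm1$. If $X_2$ has at least one summand, apply Theorem \ref{Pin2Gluing} with $N=n\CPb$. The lifted solution has $(c_1^+)^2=2(\omega^+)^2\ge2c_1^2(X_1)$, so the claim holds with $d=2$.

If $X_2=S^4$, we argue as in \cite{LeBrun01}. By the blow-up formula \cite{FintushelStern}, each class $c_1(X_1)\pm E_1\pm\dots\pm E_n$ is a monopole class, where the $E_i$ are the exceptional classes. The average of these classes is $c_1(X_1)$, and for each metric the function $\alpha\mapsto(\alpha^+)^2$ is convex. So one of them has $(\alpha^+)^2\ge(c_1(X_1)^+)^2\ge c_1^2(X_1)$, and the claim holds with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
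Since $\sigma(X_2)=0$,
\[
2\chi(X)+3\sigma(X)=c_1^2(X_1)-\bigl(n+4-2\chi(X_2)\bigr).
\]
By \eqref{MainHypothesis}, this is at most $\frac7{10}c_1^2(X_1)$. Suppose that $X$ has a cusp-like Einstein metric. If $c_1^2(X_1)>0$, this contradicts Theorem \ref{SWEstimate} and Proposition \ref{BoundExists}. If $c_1^2(X_1)\le0$, then $L$ is nonempty by hypothesis, and it contradicts Corollary \ref{GaussBonnet}.
\end{proof}

\end{document}
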